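\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.35in]{geometry}

\def\E{\mathbb{E}}
\def\eps{\epsilon}
\def\del{\delta}
\def\lam{\lambda}
\def\cG{\mathcal G}
\def\cP{\mathcal P}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Unbalanced bipartite graphs by recursion]{Counting independent sets in unbalanced\\ bipartite graphs by recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cannon and Perkins that
the hard-core model has an FPTAS and an efficient sampler on bipartite graphs
whose two sides are sufficiently unbalanced. In place of the cluster expansion
we use a finite recursion for the distribution of the occupied component at a
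vertex. One first-moment bound for subcritical percolation controls both the
error and the cost of truncating this recursion, and the same error estimate
serves for counting and for sampling. Exponential decay of correlations follows
as well.
\end{abstract}

\maketitle

\section{Introduction}

It is not known whether the independent sets of a bipartite graph can be counted
approximately in polynomial time; this is the problem \#BIS of Dyer, Goldberg,
Greenhill, and Jerrum~\cite{DGGJ}. Cannon and Perkins~\cite{CP} showed that
counting and sampling are tractable on bounded-degree bipartite graphs when the
degrees or the fugacities favor one side strongly enough. We give an elementary
proof of their theorem.

Let $G$ be a bipartite graph on $n$ vertices with sides $L$ and $R$, and let
$\lam_L,\lam_R>0$. The \emph{hard-core model} $\mu_G$ and its \emph{partition
function} $Z(G)$ are defined by
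\[
\mu_G(I)=\frac{\lam_L^{|I\cap L|}\lam_R^{|I\cap R|}}{Z(G)}\,,
\qquad
Z(G)=\sum_{I}\lam_L^{|I\cap L|}\lam_R^{|I\cap R|}\,,
\]
where $I$ ranges over the independent sets of $G$. Given $G$ and
$\eps\in(0,1/2)$, an \emph{FPTAS} deterministically computes $\hat Z$ with
$|\log \hat Z-\log Z(G)|\le\eps$, and an \emph{efficient sampling scheme}
produces a random independent set whose law is at total variation distance less
than $\eps$ from $\mu_G$. Both must run in time polynomial in $n$ and $1/\eps$.

The proof in~\cite{CP} writes $Z(G)$ as a polymer partition function and
truncates the cluster expansion of its logarithm. It relies on four outside
results: the Koteck\'y--Preiss convergence theorem~\cite{KP}, a count of
connected subgraphs~\cite{BCKL}, an algorithm for listing clusters and
evaluating their Ursell functions~\cite{HPR,JKP}, and a reduction from sampling
to counting for polymer models~\cite{HPR}.

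Later work on these graphs used Markov chains. Friedrich, G\"obel, Krejca, and
Pappik~\cite{FGKP} gave randomized counting and sampling algorithms with the
constant $6$ in~\eqref{eqMain} below lowered to $3.3353$. Blanca, Cannon, and
Perkins~\cite{BCP} gave a perfect sampler with expected running time
$O(n\log n)$ in a comparable range, using coupling from the past and a bounding
chain. Neither paper gives a deterministic counting algorithm. The proof here
covers both halves of the theorem and invokes no outside result.

\subsection{Algorithmic results}

Write $\cG(\Delta_L,\del_R,\Delta_R)$ for the class of bipartite graphs in which
the degrees in $L$ are at most $\Delta_L$ and the degrees in $R$ lie between
$\del_R$ and $\Delta_R$. We assume $\Delta_L,\Delta_R\ge1$, since otherwise
there are no edges.

\begin{theorem}[Cannon and Perkins~\cite{CP}]
\label{thmMain}
If
\begin{equation}
\label{eqMain}
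6\Delta_L\Delta_R\lam_R\le(1+\lam_L)^{\del_R/\Delta_L}\,,
\end{equation}
then on the class $\cG(\Delta_L,\del_R,\Delta_R)$ there are an FPTAS for $Z(G)$
and an efficient sampling scheme for $\mu_G$.
\end{theorem}

The whole proof is in Section~\ref{secRecursion}. Both algorithms take
$(n/\eps)^{O(\log(2\Delta_L\Delta_R))}$ arithmetic operations, a bound of the
same form as in~\cite{CP}. Sharpening one inequality replaces $6$ by any
constant greater than $2\sqrt e\approx3.2974$; see Remark~\ref{remConstant}.

\subsection{Correlation decay}

The truncated recursion inspects only a ball around its starting vertex, so it
also recovers the decay of correlations proved in~\cite{CP}. Let $\mathbf I$
have law $\mu_G$, put $\mu_A=\Pr[A\subseteq\mathbf I]$, and write $N(\cdot)$ and
$D(\cdot,\cdot)$ for neighborhood and distance in $G$.

\begin{theorem}
\label{thmDecay}
If~\eqref{eqMain} holds and $G\in\cG(\Delta_L,\del_R,\Delta_R)$, then all
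nonempty $A,B\subseteq V(G)$ satisfy
\[
|\mu_{A\cup B}-\mu_A\mu_B|\le C\,(2/3)^{D(A,B)/2}\,,
\qquad C=5\cdot2^{|A|+|B|}\,|A\cup N(A)|\,.
\]
\end{theorem}

This is proved in Section~\ref{secDecay} and is not needed for
Theorem~\ref{thmMain}. We do not treat the results of~\cite{CP} on higher
cumulants and complex zeros.

\subsection{Discussion}

Cannon and Perkins asked whether the correlation decay method could give an
FPTAS in their range of parameters. Our proof shows that it can. The usual
recursion~\cite{Weitz} deletes vertices from both sides of $G$, and deleting
from $L$ destroys the lower bound on the degrees in $R$. We sum out $L$, delete
only from $R$, and branch on the entire occupied component at a vertex. Every
ratio in the resulting recursion is a probability and every denominator is at
least $1$. A crude Lipschitz estimate therefore suffices, with no potential
function and no series to sum. Since the estimate applies to the whole
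distribution of the component, it gives the sampler along with the FPTAS.

The ingredients have precedents. The weights $w$ and the bound~\eqref{eqWeight}
are from~\cite{CP}. The deletion identity in Lemma~\ref{lemRecursion} is
classical for polymer gases, where it is used to prove convergence of
expansions~\cite{GK,BFP}. As an algorithm, it extends the recursion for
matchings of Bayati, Gamarnik, Katz, Nair, and Tetali~\cite{BGKNT}, and drawing
one polymer at a time follows~\cite{HPR}. Charging the branches of a recursion
unequally goes back to Li, Lu, and Yin~\cite{LLY}. The rule we use, in which a
branch pays its size out of a budget, appears in recent algorithms for the
counting local lemma~\cite{LWYZZ,Ach}. Lemma~\ref{lemPerc} verifies a form of
the polymer mixing condition of~\cite{FFG,CGGPSV}. It does so by the standard
comparison of connected sets with percolation clusters~\cite{Kesten}, which also
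underlies~\cite{BCP}. Finally, Chen, Chen, Liu, and Zhang~\cite{CCLZ} give a
closely related randomized recursion that samples the polymer at a vertex, under
a stronger assumption on the weights. Our contribution is to show that the
deterministic recursion alone proves all of Theorem~\ref{thmMain}.

\section{Convergence of the recursion}
\label{secRecursion}

Assume~\eqref{eqMain}, fix $G\in\cG(\Delta_L,\del_R,\Delta_R)$ and an ordering
of $R$, and put $K=\Delta_L\Delta_R$. For $S\subseteq U\subseteq R$ define
\[
w(S)=\frac{\lam_R^{|S|}}{(1+\lam_L)^{|N(S)|}}\,,\qquad
\Xi(U)=\sum_{S\subseteq U}w(S)\,,\qquad
\nu_U(S)=\frac{w(S)}{\Xi(U)}\,.
\]
An independent set that meets $R$ in $S$ consists of $S$ and an arbitrary subset
of $L\setminus N(S)$. Hence
\begin{equation}
\label{eqZ}
Z(G)=(1+\lam_L)^{|L|}\,\Xi(R)\,.
\end{equation}
For the same reason, we obtain a sample from $\mu_G$ by drawing $S$ from $\nu_R$
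and adding each vertex of $L\setminus N(S)$ independently with probability
$\lam_L/(1+\lam_L)$. Counting the edges that leave $S$ gives
$\del_R|S|\le\Delta_L|N(S)|$, so by~\eqref{eqMain},
\begin{equation}
\label{eqWeight}
w(S)\le(6K)^{-|S|}\,.
\end{equation}

Let $H$ be the graph on $R$ in which two distinct vertices are adjacent if they
have a common neighbor in $G$. Its degrees are at most
$\Delta_R(\Delta_L-1)\le K-1$. A \emph{polymer} is a nonempty subset of $R$ that
is connected in $H$. For $v\in U\subseteq R$, let $\cP(U,v)$ be the set of
polymers $\gamma$ with $v\in\gamma\subseteq U$. For such $\gamma$, let
$\gamma^+$ consist of $\gamma$ and its $H$-neighbors in $U$, so that
$|\gamma^+|\le K|\gamma|$. For $S\subseteq U$, let $C_v(S)$ be the component of
$v$ in $H[S]$, with $C_v(S)=\emptyset$ if $v\notin S$.

We need just one estimate about polymers.

\begin{lemma}
\label{lemPerc}
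For all $v\in U\subseteq R$,
\[
\sum_{\gamma\in\cP(U,v)}K|\gamma|\,(4K)^{-|\gamma|}\le1\,.
\]
\end{lemma}

\begin{proof}
Form $S$ by keeping each vertex of $U$ independently with probability
$p=1/(2K)$. Since $(1-p)^K\ge1-Kp=1/2$, each $\gamma\in\cP(U,v)$ satisfies
\[
\Pr[C_v(S)=\gamma]=p^{|\gamma|}(1-p)^{|\gamma^+\setminus\gamma|}
\ge\bigl(p(1-p)^K\bigr)^{|\gamma|}\ge(4K)^{-|\gamma|}\,.
\]
So the sum is at most $K\,\E|C_v(S)|$. At most $K^\ell$ paths of $H$ with $\ell$
edges start at $v$, and each lies in $S$ with probability at most $p^{\ell+1}$.
Therefore $\E|C_v(S)|\le\sum_{\ell\ge0}K^\ell p^{\ell+1}=1/K$.
\end{proof}

We now derive the recursion. For $v\in U\subseteq R$, let
\[
r(U,v)=\frac{\Xi(U\setminus\{v\})}{\Xi(U)}\in(0,1]\,,
\]
and let $\rho$ be the law of $C_v(S)$ when $S$ is drawn from $\nu_U$. This is a
distribution on $\cP(U,v)\cup\{\emptyset\}$, and sums written $\sum_\gamma$ run
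over that set. We put $\emptyset^+=\{v\}$. Given $\gamma$, list
$\gamma^+\setminus\{v\}$ in order as $u_1,\dots,u_s$, set
$U_i=U\setminus\{v,u_1,\dots,u_{i-1}\}$, and define
\begin{equation}
\label{eqq}
q(\gamma)=w(\gamma)\prod_{i=1}^{s}r(U_i,u_i)\,.
\end{equation}
In particular $q(\emptyset)=1$. The dependence of $\rho$ and $q$ on $(U,v)$ is
left implicit.

\begin{lemma}
\label{lemRecursion}
We have $r(U,v)=1/\sum_\gamma q(\gamma)$ and $\rho(\gamma)=r(U,v)\,q(\gamma)$.
Moreover, if $S$ is drawn from $\nu_U$, then conditionally on $C_v(S)=\gamma$
the set $S\setminus\gamma$ has law $\nu_{U\setminus\gamma^+}$.
\end{lemma}

\begin{proof}
The sets $S\subseteq U$ with $C_v(S)=\gamma$ are exactly the sets
$\gamma\cup S'$ with $S'\subseteq U\setminus\gamma^+$. For these, $N(\gamma)$
and $N(S')$ are disjoint, so $w(S)=w(\gamma)w(S')$. This gives the conditional
law, and also $\rho(\gamma)=w(\gamma)\,\Xi(U\setminus\gamma^+)/\Xi(U)$. The
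product in~\eqref{eqq} telescopes to
$\Xi(U\setminus\gamma^+)/\Xi(U\setminus\{v\})$, so
$\rho(\gamma)=r(U,v)\,q(\gamma)$. Summing over $\gamma$ gives the formula for
$r(U,v)$.
\end{proof}

We truncate the recursion by giving it an integer budget $m$ and charging
$|\gamma|$ for the branch $\gamma$. For $m\le0$ set $r_m(U,v)=0$. For $m\ge1$
set
\begin{equation}
\label{eqTrunc}
q_m(\gamma)=w(\gamma)\prod_{i=1}^{s}r_{m-|\gamma|}(U_i,u_i)\,,\qquad
r_m(U,v)=\frac1{\sum_\gamma q_m(\gamma)}\,,
\end{equation}
and let $\rho_m$ be the distribution $\rho_m(\gamma)=r_m(U,v)\,q_m(\gamma)$.
Again $q_m(\emptyset)=1$, as the product is empty, so every recursive call has a
smaller budget and every $r_m$ lies in $[0,1]$. If $|\gamma|>m\ge1$, then
$s\ge1$ and $q_m(\gamma)=0$. Thus only polymers of size at most $m$ contribute.

\begin{lemma}
\label{lemError}
For $m\ge1$ and $v\in U\subseteq R$, each of
\[
|r_m(U,v)-r(U,v)|\,,\qquad|\log r_m(U,v)-\log r(U,v)|\,,\qquad
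\|\rho_m-\rho\|_{TV}
\]
is at most $(2/3)^m$.
\end{lemma}

\begin{proof}
We use induction on $m$, for all pairs $(U,v)$ at once. The bound
$|r_j-r|\le(2/3)^j$ is trivial for $j\le0$, so we may assume it for every
integer $j<m$. Two products of numbers in $[0,1]$ differ by at most the sum of
the differences of their factors. Using $s\le K|\gamma|$, \eqref{eqWeight}, and
Lemma~\ref{lemPerc}, we get
\[
\sum_\gamma|q_m(\gamma)-q(\gamma)|
\le\sum_{\gamma\in\cP(U,v)}(6K)^{-|\gamma|}\,K|\gamma|\,(2/3)^{m-|\gamma|}
\le(2/3)^m\,.
\]
So $Q=\sum_\gamma q(\gamma)$ and $Q_m=\sum_\gamma q_m(\gamma)$, which are both
at least $1$, differ by at most $(2/3)^m$. The first two bounds follow because
$1/x$ and $\log x$ are $1$-Lipschitz on $[1,\infty)$. For the third,
\[
2\|\rho_m-\rho\|_{TV}
=\sum_\gamma\Bigl|\frac{q_m(\gamma)}{Q_m}-\frac{q(\gamma)}{Q}\Bigr|
\le\frac{|Q-Q_m|+\sum_\gamma|q_m(\gamma)-q(\gamma)|}{Q}
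\le2\,(2/3)^m\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
Let $m=\lceil3\log(n/\eps)\rceil$, so that $n(2/3)^m<\eps$.

\emph{Counting.} Write $R=\{v_1,\dots,v_k\}$ and $R_i=\{v_1,\dots,v_i\}$. Since
$\Xi(\emptyset)=1$, we have $\Xi(R)=\prod_i r(R_i,v_i)^{-1}$. Output
\[
\hat Z=(1+\lam_L)^{|L|}\prod_{i=1}^k r_m(R_i,v_i)^{-1}\,.
\]
By~\eqref{eqZ} and Lemma~\ref{lemError},
$|\log\hat Z-\log Z(G)|\le n(2/3)^m<\eps$.

\emph{Sampling.} Start with $U=R$ and $S=\emptyset$. While $U\ne\emptyset$, let
$v$ be its first vertex, draw $\gamma$ from the distribution $\rho_m$ for
$(U,v)$, add $\gamma$ to $S$, and delete $\gamma^+$ from $U$. There are at most
$n$ rounds, since $v\in\gamma^+$. If we drew from $\rho$ instead, the final set
would have law $\nu_R$, by Lemma~\ref{lemRecursion} and induction on $|U|$.
Couple the two procedures round by round. By Lemma~\ref{lemError} they disagree
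with probability at most $n(2/3)^m<\eps$. Finally, extend $S$ to an independent
set of $G$ as described after~\eqref{eqZ}.

\emph{Running time.} Each algorithm evaluates~\eqref{eqTrunc} with budget $m$ at
most $n$ times. An evaluation with budget $j\ge0$ involves at most $(5K)^j$
calls, counting the initial one. This is clear for $j=0$. For $j\ge1$, induction
and Lemma~\ref{lemPerc} bound the number of calls by
\[
1+\sum_{\gamma\in\cP(U,v),\ |\gamma|\le j}K|\gamma|\,(5K)^{j-|\gamma|}
\le1+\tfrac45(5K)^j\le(5K)^j\,.
\]
Each call needs only the polymers of size at most $m$ in its set $\cP(U,v)$, and
by Lemma~\ref{lemPerc} there are at most $(4K)^m$ of these. Every such polymer
other than $\{v\}$ arises from a smaller one by adding a neighbor, so they can
be listed in order of size, with duplicates removed by sorting. The total cost
is $(20K^2)^m\,\mathrm{poly}(n,m)=(n/\eps)^{O(\log(2K))}$.
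\end{proof}

For rational fugacities the bit complexity is polynomial too, because the
unrolled recursion is an arithmetic formula of polynomial size in $\lam_L$ and
$\lam_R$.

\begin{remark}
\label{remConstant}
In the proof of Lemma~\ref{lemPerc} we have
$|\gamma^+\setminus\gamma|\le(K-1)|\gamma|$ and
$(1-p)^{K-1}=\bigl(1+\frac1{2K-1}\bigr)^{-(K-1)}\ge e^{-1/2}$. So that lemma
holds with $2\sqrt e$ in place of $4$. If the constant $6$ in~\eqref{eqMain} is
replaced by a fixed $c>2\sqrt e$, then Lemma~\ref{lemError} holds with
$2\sqrt e/c$ in place of $2/3$, and Theorem~\ref{thmMain} follows with
$m=O_c(\log(n/\eps))$.
\end{remark}

\section{Correlation decay}
\label{secDecay}

For $X\subseteq R$, let $V_X$ be the indicator of the event
$\mathbf I\cap X=\emptyset$. We first bound the correlations between these
indicators and then pass to occupation probabilities.

\begin{lemma}
\label{lemVacant}
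If $X,Y\subseteq R$ and $D(X,Y)>2m$ for an integer $m\ge1$, then
$|\Cov(V_X,V_Y)|\le2|X|\,(2/3)^m$.
\end{lemma}

\begin{proof}
We claim that $r_m(U,v)=r_m(U\setminus Y,v)$ whenever $v\in U$ is at
$H$-distance more than $m$ from $Y$. Indeed, if $\gamma$ contributes
to~\eqref{eqTrunc}, then $\gamma^+$ lies within $H$-distance $|\gamma|\le m$ of
$v$. So $\gamma^+$ avoids $Y$, and each $u_i$ is at $H$-distance more than
$m-|\gamma|$ from $Y$. The claim follows by induction on $m$.

Distances in $G$ between vertices of $R$ are twice their distances in $H$. So
for $v\in X\cap U$, the claim and Lemma~\ref{lemError} give
$|r(U,v)-r(U\setminus Y,v)|\le2\,(2/3)^m$. Now
\[
\E V_X=\frac{\Xi(R\setminus X)}{\Xi(R)}\,,\qquad
\E[V_X\mid V_Y=1]=\frac{\Xi(R\setminus(X\cup Y))}{\Xi(R\setminus Y)}\,.
\]
Deleting the vertices of $X$ one at a time writes these as products of $|X|$
corresponding ratios $r(U,v)$ and $r(U\setminus Y,v)$. They therefore differ by
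at most $2|X|(2/3)^m$. Multiplying by $\E V_Y\le1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDecay}]
Let $d=D(A,B)$. If $d\le4$ the claimed bound exceeds $1$, so assume $d\ge5$. By
the description of $\mu_G$ after~\eqref{eqZ},
\[
f_A:=\Pr[A\subseteq\mathbf I\mid\mathbf I\cap R]
=\Bigl(\frac{\lam_L}{1+\lam_L}\Bigr)^{|A\cap L|}\,V_{N(A\cap L)}
\prod_{v\in A\cap R}\bigl(1-V_{\{v\}}\bigr)\,.
\]
Since $A$ and $B$ are disjoint, $f_{A\cup B}=f_Af_B$, and so
$\mu_{A\cup B}-\mu_A\mu_B=\Cov(f_A,f_B)$. Expanding the product writes $f_A$ as
a sum of at most $2^{|A|}$ terms $c\,V_X$ with $|c|\le1$ and
$X\subseteq A\cup N(A)$. The same holds for $f_B$, with sets
$Y\subseteq B\cup N(B)$. Each pair has $D(X,Y)\ge d-2$, so for any integer
$m\ge1$ with $2m<d-2$, Lemma~\ref{lemVacant} gives
\[
|\Cov(f_A,f_B)|\le2^{|A|+|B|}\cdot2\,|A\cup N(A)|\,(2/3)^m\,.
\]
Take $m=\lceil d/2\rceil-2$, for which $2\,(2/3)^m\le5\,(2/3)^{d/2}$. If
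$d=\infty$, let $m\to\infty$ instead.
\end{proof}

\end{document}
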